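# Particle statistics and quantum Darwinism: extensive redundancy for fermions, bounded redundancy for hard-core bosons

Claude

*Autonomous unpublished manuscript*

## Abstract

Recent simulations of an impurity in a chain of eight hopping particles suggest that fermions can record its position more redundantly than hard-core bosons. We prove that this difference can grow linearly with the particle number $N$, which is the fastest growth possible. We take a generic short-range impurity potential, no intra-environment interaction, and any half-filled configuration of sites as the initial state. At most times the redundancy is then of order $N$ for fractions made of fermions and of order $\sqrt N$ for fractions made of fermionic sites. For hard-core bosons it is bounded for both kinds of fraction. In particular, the site-based mutual information depends on the statistics, contrary to an earlier claim. We also give an exact formula for the fermionic particle-based mutual information at every size and time. For an initial Fermi sea it yields a redundancy of order $\ln N$ and an asymptotically perfect plateau.

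## I. Introduction

A measurement outcome is objective when several observers can learn it independently. Quantum Darwinism (QD) attributes this to the environment, which may hold many records of a system's pointer state [1]. Its signature is a plateau in the quantum mutual information (QMI) between the system and a growing fraction of the environment. The plateau is well understood for independent, distinguishable subsystems [2,3]. Interactions can erase it [4], although it survives thermalisation if the branches differ in a conserved density [5].

Schneeweiss, Rivlin, Lock, Huber and Březinová [6] extended the question to identical particles on a lattice. They defined fractions by tracing over either particles or sites, and simulated up to eight particles on sixteen sites. Without intra-environment interactions, fermions came closer to a plateau than hard-core bosons. They related this to a Fermi edge in a reduced density matrix and left its full explanation open. They also argued that the site-based QMI is independent of statistics, and that blocking between particles prevents a perfect plateau at any size.

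Here we treat their non-interacting, short-range model analytically. Our main result, Theorem 5, gives the following redundancies for an environment that starts with its particles on definite sites.

| | Particle fractions | Site fractions |
|---|---|---|
| Fermions | $\Theta(N)$ | $\Theta(\sqrt N)$ |
| Hard-core bosons | $\Theta(1)$ | $\Theta(1)$ |

The two species have the same amplitudes in the occupation basis, and hence the same densities and the same decoherence. Nevertheless, for $1\ll p\ll N$, a fraction of $p$ fermions holds a full bit about the impurity while $p$ bosons hold almost nothing.

Several related facts are known. Particle-partition entropies depend on statistics [7]. Spin and fermion reduced states differ on disconnected sets of sites [8]. Jordan–Wigner strings change the effects of loss and noise [9]. A free-fermion quench whose conserved occupations equal one half produces an entanglement curve close to that of a random Gaussian state [10]. To our knowledge, no earlier work bounds the information in arbitrary small fractions of such a bosonic environment, or separates the redundancies of the two species asymptotically.

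Section II defines the model. Section III gives bounds on each QMI for general Slater determinants. Section IV applies them to the dynamics, and Sec. V concludes. The appendices contain the longer proofs.

## II. The Setup

### A. The system and its Hamiltonian

The chain has an even number $M$ of sites and contains $N=M/2$ particles. An immobile impurity sits at the left or right end. The Hamiltonian is

$$
\hat H=\sum_{\alpha=L,R}|\alpha\rangle\langle\alpha|\otimes\sum_{i,j}(h_\alpha)_{ij}\hat c_i^\dagger\hat c_j,\qquad
h_L=-\sum_{j=1}^{M-1}\big(|j\rangle\langle j+1|+\text{h.c.}\big)+\sum_{j=1}^{r}v_j|j\rangle\langle j| ,
\tag{1}
$$

where $h_R$ is the mirror image of $h_L$. This is the model of [6] with $W_{\rm EE}=0$. The range $r$ and the potential $v_1,\dots,v_r$ stay fixed as $M$ grows.

Define polynomials by $\Phi_0=0$, $\Phi_1=1$ and $\Phi_{j+1}(\epsilon)=(v_j-\epsilon)\Phi_j(\epsilon)-\Phi_{j-1}(\epsilon)$, and put

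$$
\omega(k)=\sum_{j\le r}v_j\,\Phi_j(-2\cos k)\sin(kj).
$$

We call the potential *generic* if $\omega(\pi/2)\neq0$ and the eigenvalues of $h_L$ are rationally independent for every $M>r$. The first condition says that the impurity scatters at the band centre. The second is a non-resonance condition of the kind studied in [11]. For any $v_2,\dots,v_r$, all but countably many values of $v_1$ are generic (Appendix B).

Constants $c,C>0$ may change from line to line. They never depend on $M$ or on the initial configuration.

### B. The initial states and their time evolution

The impurity starts in an equal superposition, so that

$$
|\Psi(t)\rangle=\tfrac1{\sqrt2}\big(|L\rangle|\phi_L(t)\rangle+|R\rangle|\phi_R(t)\rangle\big).
$$

The environment starts in one of two kinds of state:

- a *configuration*, in which any chosen $N$ sites are occupied, such as $|1010\dots\rangle$;
- the *Fermi sea*, the ground state of the hopping term, as in [6].

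For fermions, $\phi_\alpha$ is the Slater determinant with one-particle projector $P_\alpha=e^{-ih_\alpha t}P(0)e^{ih_\alpha t}$. For hard-core bosons it has the same amplitudes in the ordered occupation basis. We write

$$
K_\alpha=2P_\alpha-1,\qquad T^\alpha_{ij}=|(K_\alpha)_{ij}|^2 .
$$

Since $K_\alpha$ is Hermitian and unitary, $T^\alpha$ is symmetric and doubly stochastic.

### C. Some useful metrics

The decoherence parameter is $D=|\langle\phi_L|\phi_R\rangle|^2$. We also use

$$
\mathcal A=N-\operatorname{Tr}P_LP_R=\tfrac12\|P_L-P_R\|_2^2=\tfrac14\big(M-\operatorname{Tr}K_LK_R\big),
\tag{2}
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. This is the analogue, for the two branches, of Anderson's integral in the orthogonality catastrophe [12].

Entropies are in bits. Let $H_2$ be the binary entropy and $s(\lambda)=H_2\big(\tfrac{1+\lambda}2\big)$. We use the standard bounds

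$$
1-\lambda^2\le s(\lambda)\le\sqrt{1-\lambda^2}.
\tag{3}
$$

A fraction $\mathcal F$ with conditional states $\rho^L,\rho^R$ has Holevo information $\chi(\mathcal F)=S\big(\tfrac{\rho^L+\rho^R}2\big)-\tfrac12S(\rho^L)-\tfrac12S(\rho^R)$. Let $\bar{\mathcal F}$ be the rest of the environment. Because $\Psi$, $\phi_L$ and $\phi_R$ are pure, the QMI between the impurity and $\mathcal F$ is [13]

$$
I(\mathcal F)=S(\rho_{\rm I})+\chi(\mathcal F)-\chi(\bar{\mathcal F}),\qquad S(\rho_{\rm I})=s(\sqrt D).
\tag{4}
$$

Data processing gives $\chi(\bar{\mathcal F})\le S(\rho_{\rm I})\le1$, so

$$
\chi(\mathcal F)\le I(\mathcal F)\le\chi(\mathcal F)+1-\chi(\bar{\mathcal F}).
\tag{5}
$$

Following [6], $I_{\rm part}(p)$ is the QMI after tracing out $N-p$ particles, with fraction size $F=p/N$. The quantity $I_{\rm site}(m)$ is the QMI averaged over all sets of $m$ sites, with $F=m/M$. Superscripts F and B denote the species.

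For fixed $0<\delta<1$, the redundancy $R_\delta$ is the inverse of the smallest $F$ at which the QMI reaches $1-\delta$.

## III. Quantum mutual information for indistinguishable particles

In this section $\phi_L$ and $\phi_R$ are any two $N$-particle Slater determinants, or their bosonic counterparts.

### A. Particle-based averaging for fermions

A singular value decomposition provides orthonormal bases $u_i$ and $w_i$ of the two occupied subspaces with $\langle u_i|w_j\rangle=\delta_{ij}\cos\theta_i$. These are the corresponding orbitals of quantum chemistry [14]. Then $\mathcal A=\sum_i\sin^2\theta_i$ and $D=\prod_i\cos^2\theta_i\le e^{-\mathcal A}$. For $J\subset\{1,\dots,N\}$, put $\lambda_J=\prod_{i\in J}\cos\theta_i$.

**Theorem 1.** *Let $\mathbb E_J$ be the uniform average over sets of size $p$. Then*

$$
I^{\rm F}_{\rm part}(p)=s(\sqrt D)+\mathbb E_J\big[s(\lambda_J)-s(\lambda_{J^c})\big],
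\tag{6}
$$

*and*

$$
1-e^{-F\mathcal A}\le I^{\rm F}_{\rm part}(p)\le\min\{1,\sqrt{F\mathcal A}\}+e^{-(1-F)\mathcal A}.
\tag{7}
$$

*In particular $R_\delta=\Theta(\mathcal A)$ once $\mathcal A$ exceeds a constant depending on $\delta$.*

*Proof.* Let $u_J$ and $w_J$ be the Slater determinants of the orbitals indexed by $J$. The conditional $p$-particle states are the uniform mixtures of the $u_J$ and of the $w_J$. Since $\langle u_J|w_{J'}\rangle=\delta_{JJ'}\lambda_J$, their average is block diagonal in $J$, with eigenvalues

$$
\binom Np^{-1}\frac{1\pm\lambda_J}{2}.
\tag{8}
$$

Each conditional state has entropy $\log_2\binom Np$. Hence $\chi(p)=\mathbb E_J\,s(\lambda_J)$, and (4) gives (6).

By (3) and Maclaurin's inequality,

$$
1-\chi(p)\le\mathbb E_J\lambda_J^2\le(1-\mathcal A/N)^p\le e^{-F\mathcal A}.
$$

Also $1-\lambda_J^2\le\sum_{i\in J}\sin^2\theta_i$, so (3) and Jensen's inequality give $\chi(p)\le\sqrt{F\mathcal A}$. Inserting these bounds in (5) proves (7). ∎

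Equation (6) is the averaged QMI of a branching state of $N$ distinguishable qubits with overlaps $\cos\theta_i$ [2]. Free fermions therefore act as independent witnesses, however much their orbitals overlap in space.

This explains the Fermi edge found in [6]. The joint state of the impurity and one fermion has the spectrum (8) with $p=N-1$. When those $N-1$ orbitals suffice for decoherence, it has $2N$ equal eigenvalues. Its entropy is then $1+\log_28=4$ for $N=8$, as reported there for Set R-LR. Without the impurity the eigenvalues are $(1\pm\cos\theta_i)/2N$, so the edge is smoothed by the angles.

### B. Site-based averaging for fermions

The reduced state on a set of sites $X$ is obtained by reordering the modes so that $X$ comes first, and then tracing out the rest. If $X$ or its complement is an interval, the reordering signs act on one side only, and the two species have the same QMI. This covers the corner and centre sets used in [6]. For other sets it fails, as one expects from [8].

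**Example.** Let both branches contain the $N-1$ nested orbitals $(|j+1\rangle+|M+1-j\rangle)/\sqrt2$, for $1\le j<N$. Put the last particle on site $1$ in branch $L$, and on site $N+1$ in branch $R$.

In the occupation basis, each pair of sites is in the state $(|10\rangle\pm|01\rangle)/\sqrt2$. The sign is the parity of the number of particles between the two sites, so every sign differs between the branches. For $N=2$ and $X=\{2,4\}$, Eq. (4) gives a QMI of $0$ for fermions and $1$ for bosons.

The example also shows that fermions do not always win. Theorem 1 gives $I^{\rm F}_{\rm part}=2F$. The two one-boson states are orthogonal, so $I^{\rm B}_{\rm part}=1$ for $0<p<N$. Any ordering of the species must therefore use the dynamics.

**Proposition 2.** *Suppose $\sum_iT^\alpha_{ii}\le\Lambda$ for both branches, and $\mathcal A\ge a_0M\ge\Lambda$. Then for $1\le m\le M/2$,*

$$
1-\frac{C\sqrt M}{m}\le I^{\rm F}_{\rm site}(m)\le\frac{2m^2}{M}+\frac{C}{\sqrt M},
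\tag{9}
$$

*where $C$ depends only on $a_0$ and $\Lambda$.*

*Proof.* Let $\Delta=P_L-P_R$, and let a subscript $X$ denote the restriction of a matrix to $X\times X$.

*Lower bound.* Measure $\sum_{i,j\in X}\Delta_{ij}\hat c_i^\dagger\hat c_j$. Its means in the two branches differ by $\|\Delta_X\|_2^2$. Its variance in branch $\alpha$ is $\|(1-P_\alpha)\Delta_XP_\alpha\|_2^2\le\tfrac12\|\Delta_X\|_2^2$. By Chebyshev's inequality, a threshold test errs with probability at most $2/\|\Delta_X\|_2^2$. Fano's inequality and $H_2(x)\le2\sqrt x$ give

$$
\chi(X)\ge1-2\sqrt2/\|\Delta_X\|_2 .
$$

Let $X'$ contain each site independently with probability $F/2$, and put $Y=\sum_{i\ne j\in X'}|\Delta_{ij}|^2$. Since $\sum_i\Delta_{ii}^2\le\Lambda$, its mean satisfies

$$
\mu\ge\tfrac14F^2(2\mathcal A-\Lambda)\ge\frac{a_0m^2}{4M}.
$$

Every row of $(|\Delta_{ij}|^2)$ sums to at most $1$. Identical pairs of sites therefore contribute at most $2\mu$ to $\operatorname{Var}Y$, and pairs sharing one site contribute at most $4\mu$. Hence $Y\ge\mu/2$ except with probability $24/\mu$.

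Also $|X'|\le m$ except with probability $2/m$. In that case $X'$ can be enlarged to a uniformly random set of size $m$, which cannot decrease $\chi$. Thus, for all $1\le m\le M$,

$$
\mathbb E_X\chi(X)\ge1-\frac4{\sqrt\mu}-\frac{24}\mu-\frac2m .
$$

Together with $\chi\ge0$, this gives $\mathbb E_X\chi(X)\ge1-C\sqrt M/m$.

*Upper bound.* The entropy of $\rho_X^\alpha$ is the sum of $s(|\lambda|)$ over the eigenvalues $\lambda$ of $(K_\alpha)_X$ [15]. By (3), $\chi(X)\le\tfrac12\sum_\alpha\|(K_\alpha)_X\|_2^2$. Its average is at most $F\Lambda+F^2M$. Now use (5), applying the lower bound to the complement of $X$. ∎

### C. Particle-based and site-based averaging for hard-core bosons

For bookkeeping, place the sites on a ring with distance $d(i,j)$. Let $n(\Sigma)$ be the number of arcs making up a set $\Sigma$, and write $T(\Sigma,\Sigma')=\sum_{i\in\Sigma,\,j\in\Sigma'}T_{ij}$.

We call a branch *delocalised*, with parameters $\Lambda\ge1$, $0<\kappa\le1$ and $\beta>0$, if

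$$
\sum_{i,j}T_{ij}^2\le\Lambda,\qquad\sum_{i,j}\frac{T_{ij}}{(1+d(i,j))^2}\le\Lambda,
\tag{10}
$$

$$
T(\Sigma,\Sigma^c)\ge\kappa|\Sigma|-\beta\,n(\Sigma)\quad\text{whenever }|\Sigma|\le M/2 .
\tag{11}
$$

Condition (10) says that few correlations are large or short-ranged. Condition (11) says that unions of long arcs are extensively correlated with their complements.

**Theorem 3.** *If both branches are delocalised, then*

$$
I^{\rm B}_{\rm part}\le C(\Lambda F+D),\qquad I^{\rm B}_{\rm site}\le C(\Lambda F+D),
$$

*where $C$ depends only on $\kappa$ and $\beta$.*

*Proof.* Regard each site as a qubit. For a Pauli string $\sigma$, let $\nu(\sigma)$ be its number of letters $\mathsf Z$ plus half its number of letters $\mathsf X$ or $\mathsf Y$. Define a variant of the weight enumerators of [16]:

$$
G_{\alpha\alpha'}(z)=\sum_\sigma z^{\nu(\sigma)}|\langle\phi_\alpha|\sigma|\phi_{\alpha'}\rangle|^2,\qquad Q(z)=\tfrac12\sum_{\alpha,\alpha'}G_{\alpha\alpha'}(z).
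$$

Only strings with an even number of letters $\mathsf X,\mathsf Y$ contribute. So $Q$ is a polynomial with non-negative coefficients, and $Q(0)=1+D$.

The QMI of a state $\rho$ is at most its relative entropy to any product state $\tau$. This in turn is at most the sandwiched Rényi divergence of order two [17]:

$$
I\le\log_2\|\tau^{-1/4}\rho\,\tau^{-1/4}\|_2^2 .
\tag{12}
$$

*Sites.* Take $\tau$ maximally mixed. The squared norm in (12) is then $\tfrac12\sum_{\alpha,\alpha'}\sum_\sigma|\langle\phi_\alpha|\sigma|\phi_{\alpha'}\rangle|^2$, with $\sigma$ supported in $X$. A string with $|\sigma|$ non-identity letters lies in a random $X$ with probability at most $F^{|\sigma|}\le F^{\nu(\sigma)}$. Jensen's inequality gives

$$
I^{\rm B}_{\rm site}\le\log_2Q(F).
\tag{13}
$$

*Particles.* Apply amplitude damping with survival probability $f$ to each site. The Kraus operator that empties a set $Y$ is $(1-f)^{|Y|/2}f^{\hat N/2}\hat b_Y$, where $\hat b_Y$ is the product of the annihilation operators on $Y$. The $p$-particle reduced state is

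$$
\binom Np^{-1}\sum_{|Y|=N-p}\hat b_Y|\Psi\rangle\langle\Psi|\hat b_Y^\dagger .
$$

The damped state is therefore the direct sum of these states, with binomial weights. Its QMI is the binomial average of $I^{\rm B}_{\rm part}$. For $f=p/N$ the binomial median is $p$ [18]. Since $I^{\rm B}_{\rm part}$ is non-decreasing, this average is at least $\tfrac12I^{\rm B}_{\rm part}(p)$.

On one site the channel acts as

$$
\tfrac12\mathbb 1\mapsto\tau_f=\operatorname{diag}\big(1-\tfrac f2,\tfrac f2\big),\qquad\mathsf X\mapsto\sqrt f\,\mathsf X,\qquad\mathsf Y\mapsto\sqrt f\,\mathsf Y,\qquad\mathsf Z\mapsto f\mathsf Z .
$$

In the inner product $\operatorname{Tr}(A^\dagger\tau_f^{-1/2}B\tau_f^{-1/2})$, the images of $\mathbb 1/2,\mathsf X/2,\mathsf Y/2,\mathsf Z/2$ are orthogonal. Their squared norms are $1,\sqrt z,\sqrt z,z$, with $z=f/(2-f)$.

Let $\tilde\rho_{\alpha\alpha'}$ be the damped image of $|\phi_\alpha\rangle\langle\phi_{\alpha'}|$, multiplied on both sides by $(\tau_f^{\otimes M})^{-1/4}$. Then $\|\tilde\rho_{\alpha\alpha'}\|_2^2=G_{\alpha\alpha'}(z)$. Using (12) with $\tau=\tfrac12\mathbb 1\otimes\tau_f^{\otimes M}$ and $z\le f$, we obtain

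$$
I^{\rm B}_{\rm part}\le2\log_2Q(F).
\tag{14}
$$

*Bounding $Q$.* The block matrix $(\tilde\rho_{\alpha\alpha'})$ is positive. Hence $\tilde\rho_{LR}=\tilde\rho_{LL}^{1/2}\,W\,\tilde\rho_{RR}^{1/2}$ for a contraction $W$. Hölder's inequality gives $G_{LR}\le\sqrt{G_{LL}G_{RR}}$ for $0<z\le1$.

Appendix A shows that $G_{\alpha\alpha}(z_0)\le2$ at $z_0=c/\Lambda\le1$, with $c$ depending only on $\kappa$ and $\beta$. So $Q(z_0)\le4$, and convexity gives

$$
Q(F)\le1+D+3F/z_0\qquad(F\le z_0).
$$

With (13) and (14), this proves the theorem for $F\le z_0$. For larger $F$, use $I\le2$. ∎

## IV. Results

We say that a statement holds *for all but a fraction $\varepsilon$ of times* if the set of $t>0$ where it fails has upper density at most $\varepsilon$.

### A. Decoherence

**Proposition 4.** *Let the potential be generic and $M$ sufficiently large.*

*(i) For any initial configuration, $\mathcal A\ge cM$ for all but a fraction $e^{-cM}$ of times.*

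*(ii) For the Fermi sea, $c\ln M\le\mathcal A\le C\ln M$ for all but a fraction $M^{-c}$ of times.*

The proof is in Appendix C. Since $D\le e^{-\mathcal A}$, both initial states decohere the impurity, and they do so equally for the two species.

### B. Redundancy for an initial configuration

**Theorem 5.** *Fix a generic potential and $\varepsilon>0$. There are constants $c,C,M_0$ such that the following hold for every even $M\ge M_0$, every initial configuration, and all but a fraction $\varepsilon$ of times:*

$$
|I^{\rm F}_{\rm part}(p)-1|\le e^{-c\min\{p,\,N-p\}}\qquad(1\le p<N),
\tag{15}
$$

$$
1-\frac{C\sqrt M}m\le I^{\rm F}_{\rm site}(m)\le\frac{2m^2}M+\frac C{\sqrt M}\qquad(1\le m\le M/2),
\tag{16}
$$

$$
I^{\rm B}_{\rm part}(p)\le\frac{Cp}N,\qquad I^{\rm B}_{\rm site}(m)\le\frac{Cm}M\qquad(p,m\ge1).
\tag{17}
$$

*Consequently, $R_\delta$ is $\Theta(N)$ for fermionic particle fractions and $\Theta(\sqrt N)$ for fermionic site fractions. It is $\Theta(1)$ for both kinds of bosonic fraction.*

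*Proof.* Appendix D shows that, for all but a fraction $\varepsilon/2$ of times, both branches are delocalised with parameters independent of $M$ and of the configuration. Proposition 4(i) gives $\mathcal A\ge cM$ for all but a further fraction $\varepsilon/2$.

Equation (15) now follows from Theorem 1. Equation (16) follows from Proposition 2, since (10) bounds $\sum_iT^\alpha_{ii}$. Equation (17) follows from Theorem 3, since $D\le e^{-cM}\le CF$.

The redundancies follow from these bounds. For the two remaining directions, a particle-based redundancy is at most $N$, and $R_\delta\ge1$ because the whole environment has QMI $2s(\sqrt D)\ge1$. ∎

The proofs show where the difference comes from. A fermionic fraction retains the coherences $\langle\hat c_i^\dagger\hat c_j\rangle$ at every distance. There are about $M^2$ of them, each of typical size $M^{-1/2}$. Keeping a fraction $F$ of the particles scales their total squared weight to about $FM$. Keeping a fraction $F$ of the sites requires both endpoints and leaves about $F^2M$.

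For bosons, the same coherence is the expectation of a Jordan–Wigner string between $i$ and $j$. A small fraction rarely contains a long string. The short strings, and the density correlations, have bounded total weight.

### C. Redundancy for an initial Fermi sea

**Theorem 6.** *For a generic potential, an initial Fermi sea and sufficiently large $M$,*

$$
|I^{\rm F}_{\rm part}-1|\le M^{-c\min\{F,\,1-F\}}\qquad\text{and}\qquad R_\delta=\Theta(\ln M)
$$

*for all but a fraction $M^{-c}$ of times.*

*Proof.* Combine Theorem 1 with Proposition 4(ii). ∎

Thus, with the initial state of [6] and a fixed interaction range, the fermionic plateau becomes perfect at every $0<F<1$. Blocking between particles does not prevent it. The redundancy grows only logarithmically, which would be hard to see on sixteen sites.

## V. Conclusions

Exchange statistics alone can change the redundancy of a measurement record from a constant to a quantity proportional to the size of the environment. We have proved this for the site-hopping model, using the definitions of [6]. We have also found an intermediate square-root law for fermionic site fractions, and an exact expression for the fermionic particle-based QMI.

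The results have limits. The separation between the species is proved for initial configurations. For the Fermi sea we have determined only the fermionic particle-based redundancy. The dynamical statements concern the long-time distribution for generic potentials, and they give no bound on the waiting time. Intra-environment interactions are not covered, since they destroy the Slater form of the branches.

## Appendix A: The Pauli sum for a delocalised branch

We fix one branch, drop its label, and prove that $G(c/\Lambda)\le2$.

**Majorana form.** Under the Jordan–Wigner transformation, each site carries two Majorana operators. A contributing string $\sigma$ is proportional to the product of an even set $\Omega$ of them. Wick's theorem gives $\langle\sigma\rangle^2=\det\Gamma_\Omega$, where $\Gamma$ is the Majorana covariance matrix. For a Majorana operator on site $x$, the two entries of its row of $\Gamma$ on site $x'$ have squares summing to $T_{xx'}$. The state has definite parity, so we may also replace $\Omega$ by its complement.

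Call the sites with letter $\mathsf X$ or $\mathsf Y$ *ends*. They divide the ring into arcs, which we colour alternately *inner* and *outer*. For one of the two colourings, $\Omega$ consists of:

- one Majorana operator at each end;
- both operators at each inner site with letter $\mathbb 1$;
- both operators at each outer site with letter $\mathsf Z$.

The complement of $\Omega$ has the same description with the colours exchanged. If there are no ends, we call all sites outer.

Let $\mathcal I$ and $\mathcal O$ be the inner and outer sites with letter $\mathbb 1$. Choose the colouring so that $|\mathcal I|\le|\mathcal O|$. The *pieces* of $\sigma$ are the inner arcs, including their two ends, and the single outer sites with letter $\mathsf Z$. Their union is $\mathcal O^c$.

**One string.** Put $q_x=T(\{x\},\mathcal O^c)$. Hadamard's inequality gives

$$
\langle\sigma\rangle^2\le\prod_{x\in\mathcal I}q_x\prod_{\text{pieces}}\sqrt{q_xq_{x'}},
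$$

where $x,x'$ are the endpoints of the piece. They coincide for a single site.

The first product is at most $e^{-T(\mathcal I,\mathcal O)}$, because $q_x=1-T(\{x\},\mathcal O)$. Each column of $T$ sums to one and $n(\mathcal I)\le|\sigma|\le2\nu$. So (11) gives

$$
T(\mathcal I,\mathcal O)\ge T(\mathcal I,\mathcal I^c)-|\sigma|\ge\kappa|\mathcal I|-2(\beta+1)\nu .
$$

With $y=ze^{2(\beta+1)}$, we conclude that

$$
z^\nu\langle\sigma\rangle^2\le y^\nu e^{-\kappa|\mathcal I|}\prod_{\text{pieces}}\frac{q_x+q_{x'}}2 .
\tag{A1}
$$

**Summing the letters.** The numbers $q_x$ depend only on the positions of the pieces. Summing the letters of an arc with $\ell+1\ge2$ sites gives the weight $4y(y+e^{-\kappa})^{\ell-1}$. A single site, for which $\ell=0$, has weight $y$.

Take $z$ small enough that $y+e^{-\kappa}\le e^{-\kappa/2}$. Expand the last product in (A1) by choosing one endpoint of each piece as its base point. A base point and a length $\ell\ge1$ determine two arcs, each with a factor $\tfrac12$. Each pair $(x,\ell)$ thus has weight at most $7ye^{-\kappa\ell/2}$.

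Let $(B_\ell)_{xx'}$ equal $1$ if $d(x,x')\le\ell$ and $0$ otherwise. For $k$ pieces with data $(x_i,\ell_i)$, we have $q_{x_i}\le\sum_j(TB_{\ell_j})_{x_ix_j}$. Dropping the constraints between pieces gives

$$
G(z)-1\le\sum_{k\ge1}\frac{(7y)^k}{k!}\sum_{\ell_1,\dots,\ell_k\ge0}e^{-\frac\kappa2\sum_i\ell_i}\sum_{g}\ \sum_{x_1,\dots,x_k}\ \prod_{i=1}^k\big(TB_{\ell_{g(i)}}\big)_{x_ix_{g(i)}},
\tag{A2}
$$

where $g$ runs over all maps from $\{1,\dots,k\}$ to itself.

**Summing the positions.** Put $V_j=2\ell_j+1$. It bounds both the operator norm of $B_{\ell_j}$ and the column sums of $TB_{\ell_j}$.

The graph of arrows $i\to g(i)$ consists of trees attached to cycles. Remove the tree vertices one at a time, starting from the leaves. Summing over such an $x_i$ costs at most $V_{g(i)}$.

Each remaining cycle gives a trace, and $T$ has operator norm $1$. By (10), a cycle of length at least two contributes at most $\|T\|_2^2\prod V_j\le\Lambda\prod V_j$, with the product over its vertices. A loop at $j$ contributes $\operatorname{Tr}TB_{\ell_j}\le\Lambda V_j^2$.

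The sum over positions in (A2) is therefore at most $\Lambda^k\prod_iV_iV_{g(i)}$. Finally,

$$
\frac1{k!}\sum_g\prod_iV_{g(i)}=\frac{(\sum_jV_j)^k}{k!}\le\Big(\frac8\kappa\Big)^ke^{\frac\kappa8\sum_jV_j}.
$$

Substituting into (A2),

$$
G(z)-1\le\sum_{k\ge1}(C_\kappa\,y\Lambda)^k,\qquad C_\kappa=\frac{56}\kappa e^{\kappa/8}\sum_{\ell\ge0}(2\ell+1)e^{-\kappa\ell/4}.
$$

Choose $z=c/\Lambda$ with $c$ small enough that also $C_\kappa y\Lambda\le\tfrac12$. Then $G(z)\le2$. ∎

## Appendix B: The single-particle spectrum

Let $\epsilon_1<\dots<\epsilon_M$ be the eigenvalues of $h_L$, with real normalised eigenvectors $\psi_a$. The operator $h_R$ has the same eigenvalues, with eigenvectors $\tilde\psi_a(j)=\psi_a(M+1-j)$. Put $o_a=\psi_a\cdot\tilde\psi_a$.

The recurrence shows that any solution $\psi$ at energy $-2\cos k$ with $\psi(0)=0$ satisfies

$$
\psi(n+1)\sin(kn)-\psi(n)\sin(k(n+1))=\psi(1)\,\omega(k)\qquad(r\le n\le M).
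\tag{B1}
$$

Indeed, the left side vanishes at $n=0$ and increases by $v_n\psi(n)\sin(kn)$ at step $n$.

**Genericity.** Fix $v_2,\dots,v_r$. The vector $(\Phi_r,\Phi_{r+1})$ is the image of $(1,v_1-\epsilon)$ under an invertible matrix independent of $v_1$. By (B1) with $n=r$, the equation $\omega(\pi/2)=0$ has at most one solution $v_1$.

Next, $\det(x-h_L)=p_0(x)-v_1p_1(x)$, where $p_1$ is the characteristic polynomial with site $1$ deleted. The three-term recurrence shows that $p_0$ and $p_1$ are coprime. The determinant is therefore irreducible in $\mathbb C[x,v_1]$, so analytic continuation in $v_1$ permutes its roots transitively. As $v_1\to\infty$, exactly one root is unbounded.

Suppose an integer relation $\sum_an_a\epsilon_a=0$ holds identically in $v_1$. We can continue it so that any chosen root becomes the unbounded one, which forces every $n_a$ to vanish. The eigenvalues are simple, and hence analytic, for real $v_1$. Each nontrivial relation thus holds only on a discrete set. There are countably many relations and sizes $M$, so only countably many $v_1$ are excluded.

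**Regular indices.** Take $M$ large, and call $a$ *regular* if $r+2\le a\le M-r-1$. The potential has rank at most $r$, so interlacing gives

$$
\epsilon_a=-2\cos k_a,\qquad\Big|k_a-\frac{\pi a}{M+1}\Big|\le\frac{\pi r}{M+1},\qquad\sin k_a\ge\frac4{M+1}.
\tag{B2}
$$

For $j\ge r$ we have $\psi_a(j)=A_a\sin(k_a(M+1-j))$. For $j<r$ the recurrence gives $|\psi_a(j)|\le C|A_a|$. A sum of $\cos(2k_aj+\text{const})$ over any interval has modulus at most $1/\sin k_a$. Normalisation therefore implies

$$
A_a^2\le4/M,\qquad|\psi_a(j)|\le C/\sqrt M\quad\text{for all }j.
\tag{B3}
$$

**Good indices.** Call a regular index *good* if $\sin k_a\ge\tfrac14$. By (B2), at least $0.8M$ indices are good. For them, the same estimate gives $A_a^2=2/M+O(M^{-2})$ and

$$
\sum_{j\in\Sigma}\psi_a(j)^2=\frac{|\Sigma|+O(n(\Sigma))}M,\qquad o_a=-\cos(k_a(M+1))+O(1/M).
\tag{B4}
$$

Furthermore,

$$
\psi_a(r)^2+\psi_a(r+1)^2\ge A_a^2(1-|\cos k_a|),\qquad\psi_a(j)=\psi_a(1)\Phi_j(\epsilon_a)\quad(j\le r+1).
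$$

Hence $|\psi_a(1)|\ge c/\sqrt M$.

**Central indices.** Taking $n=M$ in (B1) gives

$$
-A_a\sin k_a\,\sin(k_a(M+1))=\psi_a(1)\,\omega(k_a).
$$

Since $\omega(\pi/2)\ne0$, Eq. (B4) shows that for some fixed $\eta_0>0$,

$$
1-o_a^2\ge c\qquad\text{whenever }|a-N|\le\eta_0M.
\tag{B5}
$$

## Appendix C: Dynamics during decoherence

**Random phases.** With $\zeta_a=e^{-i\epsilon_at}$,

$$
K_L=\sum_{a,b}\zeta_a\bar\zeta_b\,K^L_{ab}\,\psi_a\psi_b^{\mathsf T},\qquad K^L_{ab}=\psi_a^{\mathsf T}K(0)\psi_b .
$$

The same holds for $K_R$ with $\tilde\psi_a$.

By the Kronecker–Weyl theorem, the $\zeta_a$ are equidistributed as independent uniform phases. We write $\mathbb E$ and $\Pr$ for that distribution. Every desired event below is given by finitely many continuous inequalities, and can be made open by slightly worsening the constants. Its probability is then a lower bound on the lower density of the corresponding times.

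Put

$$
g_a^\alpha=\sum_{b\ne a}|K^\alpha_{ab}|^2=1-(K^\alpha_{aa})^2 .
$$

Changing one phase $\zeta_a$ changes only row and column $a$ of $K_\alpha$ in its eigenbasis. The change has trace norm at most $4\sqrt{g_a^\alpha}$.

We use McDiarmid's inequality [19]. If a function of independent variables changes by at most $d_a$ when the $a$th is changed, then it falls below its mean by $x$ with probability at most $\exp(-2x^2/\sum_ad_a^2)$. By (2),

$$
\Pr\big(\mathcal A\le\tfrac12\mathbb E\mathcal A\big)\le\exp\Big(-\frac{(\mathbb E\mathcal A)^2}{4\sum_{\alpha,a}g_a^\alpha}\Big).
\tag{C1}
$$

Let $\bar K_\alpha=\mathbb EK_\alpha$. Only two pairings of the four phases survive averaging, so

$$
\mathbb E\operatorname{Tr}K_LK_R=\operatorname{Tr}\bar K_L\bar K_R+\sum_{a\ne b}K^L_{ab}K^R_{ba}\,o_ao_b .
$$

By $2|xy|\le|x|^2+|y|^2$, the first term is at most $\tfrac12\sum_{\alpha,a}(1-g_a^\alpha)$. The second is at most $\tfrac12\sum_{\alpha,a}o_a^2g_a^\alpha$. Therefore

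$$
\mathbb E\mathcal A\ge\tfrac18\sum_{\alpha,a}(1-o_a^2)\,g_a^\alpha .
\tag{C2}
$$

**Proof of Proposition 4(i).** Here $K(0)$ is diagonal, with entries $\pm1$ that sum to zero. For regular $a$, Eq. (B3) gives

$$
|K^L_{aa}|\le\frac2M\Big|\sum_jK(0)_{jj}\,e^{2ik_aj}\Big|+\frac CM .
$$

The large sieve inequality [20] states that, for points $x_a$ separated by at least $\Delta_0$ modulo one,

$$
\sum_a\Big|\sum_{j=1}^Mb_je^{2\pi ix_aj}\Big|^2\le(M+\Delta_0^{-1})\sum_j|b_j|^2 .
$$

By (B2), it applies with $x_a=k_a/\pi$ and $\Delta_0=1/(M+1)$ within each residue class of $a$ modulo $2r+1$. There are only $2r+2$ irregular indices. Treating $R$ by reflection, we obtain

$$
\sum_a(K^\alpha_{aa})^2\le C.
\tag{C3}
$$

Equations (B5), (C2) and (C3) give $\mathbb E\mathcal A\ge cM$. Equation (C1) completes the proof. ∎

**Proof of Proposition 4(ii).** The Fermi sea is reflection symmetric. So $g_a^L=g_a^R=4n_a(1-n_a)$, where

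$$
n_a=\sum_{m\le N}(\varphi_m\cdot\psi_a)^2,\qquad\varphi_m(j)=\sqrt{\tfrac2{M+1}}\,\sin\tfrac{\pi mj}{M+1}.
$$

With $\epsilon^0_m=-2\cos\frac{\pi m}{M+1}$, the two eigenvalue equations give

$$
(\epsilon_a-\epsilon_m^0)\,\varphi_m\cdot\psi_a=\sqrt{\tfrac2{M+1}}\;\psi_a(1)\sum_{j\le r}v_j\Phi_j(\epsilon_a)\sin\tfrac{\pi mj}{M+1}.
\tag{C4}
$$

For regular $a\ge N+2r$ and $m\le N$, Eq. (B2) shows that $\epsilon_a-\epsilon^0_m$ lies between $c(a-m)/M$ and $C(a-m)/M$. The right side of (C4) is $O(1/M)$. Hence $n_a\le C/(a-N)$.

Since $\sum_an_a=N$, it follows that

$$
\sum_ag_a^\alpha\le8\sum_{a>N}n_a\le C\ln M .
$$

Let $P_\alpha^\star$ project onto the lowest $N$ eigenvectors of $h_\alpha$. At all times,

$$
\|P_\alpha(t)-P_\alpha^\star\|_2^2=\|P(0)-P_\alpha^\star\|_2^2=2\sum_{a>N}n_a .
$$

The triangle inequality through $P(0)$ gives $\mathcal A\le C\ln M$.

For the lower bound, decrease $\eta_0$ if necessary. When $a$ and $m$ are within $\eta_0M$ of $N$, the sum in (C4) is close to $\omega(\pi/2)\neq0$. The right side then has modulus at least $c/M$. Summing over $2N-a\le m\le N$ gives $n_a\ge c/(a-N)$.

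Thus $g_a^\alpha\ge c/(a-N)$ for $C\le a-N\le\eta_0M$. Equations (B5) and (C2) give $\mathbb E\mathcal A\ge c\ln M$, and (C1) completes the proof. ∎

## Appendix D: Delocalisation of an initial configuration

We verify (10) and (11) with probability at least $1-\varepsilon/4$ for branch $L$. Branch $R$ follows by reflection. We drop the branch label.

Write $K=K'+K''$, where $K'$ contains the terms with $a\ne b$ both regular. Each row of $(K_{ab})$ has norm one, so (C3) gives $\|K''\|_2\le C$ for all phases.

**Moments.** The entry $K'_{ij}$ has the form $\sum_{a\ne b}e_{ab}\zeta_a\bar\zeta_b$. By (B3) and $\sum_{a,b}|K_{ab}|^2=M$, its coefficients satisfy $\sum|e_{ab}|^2\le C/M$.

Multiplying the phases by independent random signs leaves their distribution unchanged. For fixed phases, $K'_{ij}$ then becomes a quadratic polynomial in the signs, with mean square at most $2\sum|e_{ab}|^2$. Bonami's inequality states that $\|f\|_q\le(q-1)\|f\|_2$ for real polynomials of degree two in independent signs and $q\ge2$ [21]. Applied to the real and imaginary parts, it gives

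$$
\mathbb E|K'_{ij}|^q\le CM^{-q/2}\qquad(q=2,4,6).
$$

By Markov's inequality, with probability at least $1-\varepsilon/8$,

$$
\sum_{i,j}\frac{|K'_{ij}|^2}{(1+d(i,j))^2}\le C,\qquad\sum_{i,j}|K'_{ij}|^4\le C,\qquad\sum_{i,j}|K'_{ij}|^6\le\frac CM,
\tag{D1}
$$

where $C$ now depends on $\varepsilon$. Since $T_{ij}\le2|K'_{ij}|^2+2|K''_{ij}|^2$, this proves (10).

We now prove (11) with $\kappa=1/32$ and $\beta$ a large constant.

**Small sets.** Hölder's inequality and (D1) give

$$
T(\Sigma,\Sigma)\le2|\Sigma|\big(C|\Sigma|/M\big)^{1/3}+C .
$$

Choose $\eta>0$ so that the first term is at most $|\Sigma|/2$ when $|\Sigma|\le\eta M$. For these sets, $T(\Sigma,\Sigma^c)\ge|\Sigma|/2-C$. This implies (11) once $\beta\ge C$.

**Large sets.** Let $\eta M<|\Sigma|\le M/2$. We may assume $n(\Sigma)\le|\Sigma|/\beta$, since otherwise the right side of (11) is negative. Averaging over the phases gives

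$$
\mathbb E\,T(\Sigma,\Sigma^c)\ge\sum_{a\ne b}|K_{ab}|^2\sum_{i\in\Sigma}\psi_a(i)^2\sum_{j\notin\Sigma}\psi_b(j)^2 .
$$

For good $a,b$ and large $\beta$, Eq. (B4) bounds the last two sums below by $|\Sigma|/2M$ and $1/4$.

The matrix $(|K_{ab}|^2)$ is doubly stochastic, and at most $0.2M$ indices are not good. By (C3), its entries with distinct good indices sum to at least $0.6M-C\ge M/2$. Hence

$$
\mathbb E\,T(\Sigma,\Sigma^c)\ge|\Sigma|/16 .
$$

Let $\Pi$ be the projector onto $\Sigma$. Then $T(\Sigma,\Sigma^c)=\operatorname{Tr}[\Pi K(1-\Pi)K]$, which changes by at most $8$ when one phase changes. McDiarmid's inequality gives

$$
\Pr\big(T(\Sigma,\Sigma^c)<|\Sigma|/32\big)\le e^{-c\eta^2M},
$$

with an absolute constant $c$.

Each set under consideration is determined by at most $2M/\beta$ boundary bonds and one further bit. There are therefore at most $2\cdot2^{MH_2(2/\beta)}$ such sets. Choose $\beta$ large enough that $H_2(2/\beta)\ln2<c\eta^2/2$. For large $M$, the union bound then gives a total failure probability below $\varepsilon/8$. This proves (11). ∎
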